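\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{define}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\parskip0.2cm

\title{Holonomy and linearization of Nambu structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the nondegenerate singularities of Type 1 of Nambu structures up to smooth isomorphism, in every order, co-order and signature. The complete invariant is the holonomy of an invariant cone, and the singularity is smoothly linearizable exactly when this holonomy is trivial. The result covers Poisson structures on 3-manifolds with isotropy $sl(2,\R)$. We also list the linear Nambu structures of order $\geq3$ which force smooth linearizability, and we linearize analytic singularities of Type 2 under a condition strictly weaker than Bruno's.
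\end{abstract}

\section{Introduction}

Let $V$ be an $n$-dimensional manifold, $2\le q<n$ and $p=n-q$. A {\it Nambu tensor} of order $q$ is a $q$-vector field $\Pi$ on $V$ which has the form $\partial/\partial x_1\wedge\dots\wedge\partial/\partial x_q$ in suitable coordinates near each point where it is non-zero. For $q\ge3$ this agrees with the usual definition by brackets, and for $q=2$ it means a Poisson structure of rank at most 2. Outside its zeros, $\Pi$ amounts to a foliation with a volume form on the leaves. Its contraction $\omega$ with a volume form of $V$ is called a {\it co-Nambu form}.

At a zero $O$ the linear part of $\Pi$ is again a Nambu tensor, and one asks whether the two are locally isomorphic. Dufour and Zung \cite{DZ} divided the linear Nambu tensors into two types. A nondegenerate one of {\it Type 1} has the co-Nambu form $dx_1\wedge\dots\wedge dx_{p-1}\wedge dt$, where $t$ is a nondegenerate quadratic form in the other $q+1$ variables. The signature $(a,b)$ of $t$ is defined up to order. A tensor of {\it Type 2} is $\partial/\partial x_1\wedge\dots\wedge\partial/\partial x_{q-1}\wedge X$, where $X$ is a linear vector field in the other $p+1$ variables. The following is known.

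{\bf Theorem (Dufour and Zung \cite{DZ}, Zung \cite{Zu})}. {\it A nondegenerate singularity of Type 1 is formally linearizable, analytically linearizable if it is analytic, and smoothly linearizable if $a\ne2$ and $b\ne2$. A singularity of Type 2 of order $q\geq 3$ is smoothly linearizable if $X$ is nonresonant. It is analytically linearizable if, in addition, it is analytic and $X$ is diagonalizable and satisfies Bruno's condition.}

In signature $(2,b)$ there are smooth counterexamples \cite{Mo1,We,DZ}, and the positive results that we know of concern $p=1$. Moussu linearized the foliation of an integrable 1-form when it has no holonomy \cite{Mo1}, and studied the smooth classification of such foliations in \cite{Mo2}. The use of holonomy in this problem goes back to him. Zeiser \cite{Ze} linearized the tensor when $p=1$ and $\Pi$ is unimodular, and asked about $p>1$. For the linear Poisson structure of $sl(2,\R)$, M\u arcu\c t and Zeiser \cite{MZ} computed the infinitesimal deformations, and asked whether Weinstein's examples \cite{We} give all the Poisson structures with this linear part.

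Our main result settles the smooth problem for Type 1 (see Theorem \ref{thm:class} and Corollary \ref{cor:lin} for the precise statements).

\begin{thm}\label{thm:A}
Smooth nondegenerate singularities of Type 1 of order $q\ge2$ are classified up to smooth isomorphism by their signature and their holonomy. In signature $(2,b)$ with $b\neq2$, the holonomy is an arbitrary germ of diffeomorphism of $(\R^p,0)$ equal to the identity on a half-space, taken up to an explicit equivalence. In signature $(2,2)$ it is a pair of such germs. A singularity is smoothly linearizable if and only if its holonomy is trivial, and if and only if its foliation is topologically linearizable.
\end{thm}

Both questions above turn out to have negative answers. We also obtain the exact range of validity of smooth linearization, with no nondegeneracy assumption. Call a linear Nambu tensor {\it determining} if every smooth Nambu germ with this linear part is smoothly linearizable.

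\begin{thm}\label{thm:B}
A linear Nambu tensor of order $q\ge3$ is determining if and only if it is either nondegenerate of Type 1 with $a\neq2$ and $b\ne2$, or of Type 2 with $X$ nonresonant.
\end{thm}

For analytic vector fields in the plane, Bruno's condition \cite{Br} cannot be weakened \cite{PY}. Argentieri and Corsi \cite{AC} discovered that it can be weakened for diffeomorphisms of higher-dimensional tori, and the idea of exploiting the directions of the small divisors should be credited to them. We prove a counterpart for singular points (Theorem \ref{thm:an} and Proposition \ref{prop:ex}).

\begin{thm}\label{thm:C}
In the analytic linearization theorem for Type 2, Bruno's condition can be replaced by the convex condition of Definition \ref{def:convex}, which is strictly weaker for every $p\ge2$.
\end{thm}

We have not been able to decide whether the convex condition is necessary for $p\geq2$.

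Section \ref{s:prel} recalls the results that we use and sets up coordinates. In Section \ref{s:red} we define the holonomy and show that it determines the tensor. Section \ref{s:one} completes the classification and gives its consequences. Theorems \ref{thm:C} and \ref{thm:B} are proved in Sections \ref{s:two} and \ref{s:det}.

\section{Preliminaries}\label{s:prel}

All objects are germs at the origin. Write the points of $\R^n$ as $(x,y)$, with $x\in\R^{p-1}$ and $y=(u,v)\in\R^a\times\R^b$, $a+b=q+1$. Put
$$t=|u|^2-|v|^2,\qquad z=(x,t)\in\R^p,\qquad \Sigma=\{y=0\},\qquad C=\{t=0\}.$$
Let $\Pi_0$ be the linear tensor whose co-Nambu form with respect to $dx\wedge dy$ is $dz_1\wedge\dots\wedge dz_p$. Since $q\geq2$, its non-zero multiples are linearly isomorphic to it. A function or tensor is {\it flat along} a set if all its derivatives vanish there, and {\it flat} alone means flat along $\Sigma$. We call a Nambu tensor $\Pi$ {\it prepared} if $\Pi-\Pi_0$ is flat.

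We use three known results.

(R1) (\cite{DZ}, in the form stated in \cite[Section 1]{Zu}.) A smooth nondegenerate singularity of Type 1 of order $q\ge2$ is prepared in suitable smooth coordinates. If $ab=0$ it is smoothly linearizable.

(R2) (\cite[Theorem 3.1]{DZ}.) A linear Nambu tensor of order $q\ge3$ is either of Type 2, or has in suitable linear coordinates the co-Nambu form $dx_1\wedge\dots\wedge dx_{p-1}\wedge dG$, where
$$G=\sum_{j\le r}\pm y_j^2+\sum_{i\le s}x_iy_{r+i},\qquad r+s\le q+1,\quad s\le p-1 .$$

(R3) (\cite[Theorems 6.1 and 6.2]{DZ}.) Let $\Pi$ be smooth or analytic of order $q\geq3$, with a linear part of Type 2 given by a nonresonant $X$. In coordinates of the same class, $\Pi=f\,\partial/\partial x_1\wedge\dots\wedge\partial/\partial x_{q-1}\wedge\tilde X$, where $f(0)\ne0$ and $\tilde X$ is a vector field in the other $p+1$ variables alone, with linear part $X$. Moreover $\Pi$ is smoothly linearizable.

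In view of (R1), we assume $a,b\ge1$ until the end of Section \ref{s:one}. Put
$$\theta=u/|u|,\qquad\eta=v/|v|,\qquad\sigma=|u||v|,\qquad\text{so that}\quad |y|^4=t^2+4\sigma^2 .$$
We use three systems of coordinates:
\begin{itemize}
\item $(z,\theta,\eta,\sigma)\in M_0=\R^p\times S^{a-1}\times S^{b-1}\times[0,\infty)$ where $u\ne0$ and $v\ne0$;
\item $(z,\theta,w)\in M_+=\R^p\times S^{a-1}\times\R^b$, with $w=|u|v=\sigma\eta$, where $u\ne0$;
\item $(z,\eta,w)\in M_-=\R^p\times S^{b-1}\times\R^a$, with $w=|v|u=\sigma\theta$, where $v\ne0$.
\end{itemize}
In all three, the coordinate fields $\partial_1,\dots,\partial_p$ of $z$ are $\partial/\partial x_1,\dots,\partial/\partial x_{p-1}$ and $\nu=(u\,\partial_u-v\,\partial_v)/(2|y|^2)$. The field
$$R=(|v|^2\,u\,\partial_u+|u|^2\,v\,\partial_v)/|y|^2$$
is smooth off $\Sigma$. It equals $\sigma\partial_\sigma$ in $M_0$ and $w\,\partial_w$ in $M_\pm$. Its backward flow retracts the leaves with $t\neq0$ onto $S_+=\{v=0\}\setminus\Sigma$ and $S_-=\{u=0\}\setminus\Sigma$. In dimension 3, a retraction of this kind is used in \cite{MZ} to compute cohomology.

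The interiors of the regions $U_0=\{|t|\le2\sigma\}$ and $U_\pm=\{\sigma\le\pm t\}$ cover $\R^n\setminus\Sigma$.

\begin{lem}\label{lem:flat}
a) A flat function or form pulls back to a smooth one on $M_0$, flat along $\{t=\sigma=0\}$.

b) A smooth function on $\R^n\setminus\Sigma$ extends to a flat function if, on each of $U_0,U_+,U_-$, all its derivatives in the corresponding coordinates are $O((|t|+\sigma)^k)$ for every $k$.

c) A smooth function or form on $\R^p\times S^{a-1}$ which vanishes for $t\le0$ defines, through $(z,\theta)$, a smooth one on $\R^n$ which is flat along $C$. The same holds for $(z,\eta)$ and $t\geq0$.

d) If $\zeta$ is a flat $\R^p$-valued function, the map which replaces $z$ by $z+\zeta$ and keeps the other coordinates is a diffeomorphism of the form $\id+{}$flat. We call it the {\bf shift} by $\zeta$.
\end{lem}

{\it Proof}. A smooth function off $\Sigma$ extends to a flat one exactly when all its derivatives are $O(|y|^k)$ for every $k$. The functions $|u|$ and $|v|$ are smooth on $M_0\setminus\{t=\sigma=0\}$ and homogeneous in $(t,\sigma)$. The coordinates used on each of the three regions are smooth there and homogeneous in $y$. Hence all the changes of variables involved have derivatives bounded by powers of $1/|y|$, which gives a) and b).

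For c), note that on $\{t>0\}$ the derivatives of $\theta$ are bounded by powers of $1/|u|\le t^{-1/2}$.

The map in d) is $(x,u,v)\mapsto(x+(\zeta_1,\dots,\zeta_{p-1}),e^\tau u,e^{-\tau}v)$, where $e^{2\tau}|u|^2-e^{-2\tau}|v|^2=t+\zeta_p$. By the implicit function theorem, $\tau$ is a smooth function of $y/|y|$ and $\zeta_p/|y|^2$ which vanishes with the latter. So $\tau$ is flat. $\Box$

\section{Reduction of singularities of Type 1}\label{s:red}

Let $\Pi$ be prepared, with co-Nambu form $\omega=dz_1\wedge\dots\wedge dz_p+{}$flat. Define an $\R^p$-valued 1-form $A$ by
$$(dz_j-A^j)(Y)=\frac{\omega(\partial_1,\dots,\partial_{j-1},Y,\partial_{j+1},\dots,\partial_p)}{\omega(\partial_1,\dots,\partial_p)} .$$
Then $A$ is flat, $A(\partial_j)=0$, and off $\Sigma$ the foliation of $\Pi$ is given by the equation $dz=A$.

On $S_+$ we have the coordinates $(z,\theta)$ with $t>0$. The pull-back of $A$ to $S_+$ is flat as $t\to0$. Extended by zero to $t\le0$, it is a smooth form $A_+$ on $\R^p\times S^{a-1}$, and the equation $dz=A_+$ is integrable. In the same way $S_-$ gives a form $A_-$ on $\R^p\times S^{b-1}$ which vanishes for $t\ge0$.

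Let $\mathcal H_+$ (resp. $\mathcal H_-$) be the group of germs of diffeomorphisms of $(\R^p,0)$ which are the identity for $t\le0$ (resp. $t\ge0$).

\begin{define}
If $a=2$, let $h_+\in\mathcal H_+$ be the return map of $dz=A_+$ along one positive turn of $S^1$ from the point $(1,0)$. If $a\ne2$, put $h_+=\id$. Define $h_-\in\mathcal H_-$ likewise from $A_-$ and $b$. The pair $(h_+,h_-)$ is the {\bf holonomy} of $\Pi$. We say that $\Pi$ is {\bf reduced} if $A=A_++A_-$.
\end{define}

For a reduced tensor, $A$ is flat along the whole cone $C$ by Lemma \ref{lem:flat}c, and $R$ is tangent to the leaves.

\begin{prop}\label{prop:red}
Every prepared tensor is carried by a shift to a reduced tensor with the same forms $A_\pm$.
\end{prop}

{\it Proof}. By Lemma \ref{lem:flat}a, the equation $dz/d\sigma=A(\partial_\sigma)$, with $\theta,\eta$ as parameters, is a smooth differential equation on $M_0$. Its right-hand side is flat along $\{t=\sigma=0\}$. For $P\in M_0$, let $Z(P)$ be the value at $\sigma=0$ of the solution through $P$. Then $Z=z$ for $\sigma=0$, so $Z$ is well defined on $\R^n\setminus\Sigma$.

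We claim that $Z-z$ is flat. It is the integral of the right-hand side along a solution, so it is smooth on $M_0$ and flat along $\{t=\sigma=0\}$. This gives the estimates of Lemma \ref{lem:flat}b on $U_0$.

To treat $U_+$, take a smooth function $\chi$ equal to 1 on $[0,2]$ and to 0 on $[3,\infty)$. The form $\tilde A=\chi(\sigma/t)A$, extended by zero to $t\le0$, is smooth on $M_+$ and flat along $\{t=0\}$. Solve $dz=\tilde A$ over the segment $(\theta,sw)$, with $s$ going from 1 to 0. The end value $\tilde Z$ is smooth on $M_+$, and $\tilde Z-z$ is flat along $\{t=0\}$. Since $dt/ds=O(t^2)$, a solution which starts in $U_+$ near the origin stays in $\{\sigma\le2t\}$, where $\tilde A=A$. Hence $Z=\tilde Z$ on $U_+$. The region $U_-$ is treated in the same way, and the claim follows.

The shift by $Z-z$ is the identity on $S_\pm$, so it does not change $A_\pm$. It sends the field $R+\sum A^j(R)\partial_j$, which is tangent to the leaves and annihilates $Z$, to $R$. So we may assume that $R$ is tangent to the leaves.

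The flow of $R$ then preserves the foliation. It also preserves $z$ and the fields $\partial_j$, and therefore $A$. On $\{t>0\}$ this says that $A$ is invariant under $w\mapsto sw$ for $0<s\le1$. Letting $s\to0$ we get $A=A_+$ there. Similarly $A=A_-$ on $\{t<0\}$, and $A=A_++A_-$ everywhere by continuity. $\Box$

\begin{prop}\label{prop:same}
Two prepared tensors with the same holonomy are isomorphic, by a diffeomorphism of the form $\id+{}$flat.
\end{prop}

{\it Proof}. By Proposition \ref{prop:red} we may assume that both tensors, $\Pi$ and $\Pi'$, are reduced.

\underline{Step 1: the foliations}. Suppose that $a\ge2$. Let $g_\theta$ and $g'_\theta$ be the germs of diffeomorphisms of $(\R^p,0)$ obtained by solving $dz=A_+$ and $dz=A'_+$ over a path from $(1,0,\dots,0)$ to $\theta$ in $S^{a-1}$. The germ $g'_\theta\circ g_\theta^{-1}$ does not depend on the path: for $a\ge3$ the sphere is simply connected, and for $a=2$ we have $h_+=h'_+$. By compactness of the sphere,
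$$\zeta_+(z,\theta)=g'_\theta\circ g_\theta^{-1}(z)-z$$
is smooth near $\{0\}\times S^{a-1}$. It vanishes for $t\le0$. If $a=1$, then $A_+=A'_+=0$ and we put $\zeta_+=0$. Define $\zeta_-(z,\eta)$ in the same way.

By Lemma \ref{lem:flat}c the function $\zeta_++\zeta_-$ is flat, and the shift by it carries $dz=A$ to $dz=A'$. So we may assume that $A=A'$.

\underline{Step 2: the volume forms}. Let $\beta=\pm i_\nu\,dy$, with the sign for which $\beta(\Pi_0)=1$. The volume forms of $\Pi$ and $\Pi'$ on the leaves are the restrictions of $f\beta$ and $f'\beta$, where $f-1$ and $f'-1$ are flat. Put $g=f'-f$. Since $dt\wedge d\sigma=2|y|^2\,d|u|\wedge d|v|$, we have in $M_0$
$$\beta=\pm D\,d\sigma\wedge d\theta\wedge d\eta,\qquad D=D(t,\sigma)=\frac{|u|^{a-1}|v|^{b-1}}{2|y|^2},$$
where $d\theta,d\eta$ are the volume forms of the spheres.

On a leaf, $(\sigma,\theta,\eta)$ are local coordinates, and $z$ is constant along the $\sigma$-lines. So the leafwise equation $d(i_{cR}\beta)=g\beta$ for a function $c$ reads $\partial_\sigma(c\,\sigma D)=gD$. We take the solution
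$$c=\frac1{\sigma D}\int_0^\sigma gD\,d\sigma .$$
The function $gD$, and hence the integral, is smooth on $M_0$ and flat along $\{t=\sigma=0\}$. On $U_0$ the factor $1/(\sigma D)$ is smooth and homogeneous. On $U_+$ we have $D=\sigma^{b-1}E$, where $E=|u|^{a-b}/(2|y|^2)$ is smooth, positive and homogeneous in $(t,w)$. Therefore
$$c(z,\theta,w)=\frac1{E(t,w)}\int_0^1s^{b-1}(gE)(z,\theta,sw)\,ds .$$
This is smooth on $U_+$, with all derivatives $O(t^k)$ for every $k$. The same holds on $U_-$, so $c$ is flat by Lemma \ref{lem:flat}b.

We conclude by Moser's path method. Put $f_s=f+sg$ and $Y_s=-cR/f_s$ for $0\le s\le1$. The field $Y_s$ is flat and tangent to the leaves, and on the leaves $\mathcal L_{Y_s}(f_s\beta)=-g\beta=-\partial_s(f_s\beta)$. Its time-one flow carries $\Pi$ to $\Pi'$. $\Box$

\section{Nondegenerate singularities of Type 1}\label{s:one}

Let $\mathcal G$ be the group of germs $\varphi$ of diffeomorphisms of $(\R^p,0)$ such that $t\circ\varphi-t$ is flat along $\{t=0\}$. It contains $\mathcal H_\pm$ as normal subgroups. Put $\iota(x,t)=(x,-t)$. A pair $(h_+,h_-)\in\mathcal H_+\times\mathcal H_-$ is {\it admissible} if $h_+=\id$ when $a\ne2$ and $h_-=\id$ when $b\ne2$. Two admissible pairs are {\it equivalent} if they are related by a sequence of the following operations:
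\begin{itemize}
\item[(i)] $(h_+,h_-)\mapsto(\varphi h_+\varphi^{-1},\varphi h_-\varphi^{-1})$, with $\varphi\in\mathcal G$;
\item[(ii)] $(h_+,h_-)\mapsto(h_+^{-1},h_-^{-1})$;
\item[(iii)] $(h_+,h_-)\mapsto(\iota h_-^{-1}\iota,\ \iota h_+\iota)$, only when $a=b=2$.
\end{itemize}

\begin{thm}\label{thm:class}
Let $a,b\ge1$, $a+b=q+1\ge3$ and $p\ge1$. The holonomy induces a bijection from the smooth isomorphism classes of germs of Nambu tensors with linear part $\Pi_0$ onto the equivalence classes of admissible pairs.
\end{thm}

The condition defining $\mathcal G$ comes from the following lemma, in which $\Pi_0$ is regarded as a tensor on the $y$-space.

\begin{lem}\label{lem:formal}
A linear automorphism $L$ of $(\R^{q+1},\Pi_0)$ satisfies $\det L=\pm1$ and $t\circ L=(\det L)\,t$. A formal automorphism whose linear part has determinant 1 preserves $t$.
\end{lem}

{\it Proof}. The invariance of $\Pi_0$ under $L$ means that $t\circ L=(\det L)\,t$. Taking determinants of the Hessians gives $(\det L)^2=(\det L)^{q+1}$, so $\det L=\pm1$.

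For the second statement we may now assume that the automorphism is tangent to the identity. It is then the exponential of a formal vector field preserving $\Pi_0$. Each homogeneous component $Y$ of this field preserves $\Pi_0$, that is,
$$d(Yt)=(\mathrm{div}\,Y)\,dt .$$
After a complex linear change of coordinates, $t=\sum y_i^2$. The polynomial $Yt$ is invariant under rotations, so $Yt=ct^j$ and $\mathrm{div}\,Y=cjt^{j-1}$ for some $c$ and $j$. The divergence theorem on the real unit ball gives $cj/(2j+q-1)=c/2$. Thus $c(q-1)=0$ and $Yt=0$. $\Box$

{\it Proof of Theorem \ref{thm:class}}. By (R1) it is enough to consider prepared tensors. If neither $a$ nor $b$ is 2, there is only one admissible pair and Proposition \ref{prop:same} applies. So let $a=2$.

\underline{Every admissible pair occurs}. Regard $\theta$ as an angle in $[0,2\pi]$. Let $g_\theta=\id+\kappa(\theta)(h_+-\id)$, where $\kappa$ is smooth, equal to 0 near $0$ and to 1 near $2\pi$. Since $Dh_+(0)=I$, we have $g_\theta\in\mathcal H_+$. The form $A_+=(\partial_\theta g_\theta)\circ g_\theta^{-1}\,d\theta$ is smooth on $\R^p\times S^1$, vanishes for $t\le0$, and has return map $h_+$. Construct $A_-$ from $h_-$ in the same way if $b=2$, and put $A_-=0$ otherwise. By Lemma \ref{lem:flat}c,
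\begin{equation}\label{eq:model}
\omega=\bigwedge_{j=1}^p\big(dz_j-A_+^j-A_-^j\big)
\end{equation}
is a smooth form, equal to $dz_1\wedge\dots\wedge dz_p$ up to a flat one. Its kernel is integrable on $\{t>0\}$ and on $\{t<0\}$, hence everywhere off $\Sigma$. The dual tensor is reduced and has holonomy $(h_+,h_-)$.

\underline{Equivalent pairs give isomorphic tensors}. By Proposition \ref{prop:same}, it is enough to realize each operation by a diffeomorphism which sends prepared tensors to prepared tensors.

Let a bar denote the change of sign of the last coordinate. The linear automorphisms $(u,v)\mapsto(\bar u,\bar v)$ and, for $b=2$, $(u,v)\mapsto(\bar v,u)$ of $\Pi_0$ realize (ii) and (iii). For (i), write $\varphi=(\chi,\tau)$ with $\tau=t\circ\varphi$, and consider
$$\Phi_1(x,y)=(\chi(x,t),\,y),\qquad \Phi_2(x,y)=\big(\chi(x,t),\,(\tau(x,t)/t)^{1/2}\,y\big).$$
The map $\Phi_1$ preserves $\Pi_0$, because the components of $\chi(x,t)$ are first integrals. The difference $\Phi_2-\Phi_1$ is flat, so $\Phi_2$ preserves the class of prepared tensors. It also preserves $S_\pm$, $\theta$ and $\eta$, and $z\circ\Phi_2=\varphi\circ z$. Hence it realizes (i).

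\underline{Isomorphic tensors have equivalent pairs}. Let $\Phi_*\Pi=\Pi'$, with $\Pi$ and $\Pi'$ reduced. Then $\Phi$ preserves $\Sigma$, and $D\Phi(0)$ induces a linear automorphism $L$ of $(\R^{q+1},\Pi_0)$. By Lemma \ref{lem:formal}, the group of such automorphisms is $SO(2,b)$ if $b\ne2$, and contains $SO(2,2)$ with index 2 if $b=2$. Its group of components is generated by the linear maps used for (ii) and (iii). Composing $\Phi$ with these, we may assume that $L$ lies in the identity component.

First we show that $\Phi(C)\subset C$. For $(x,y)\in C$, the segment $s\mapsto(x,sy)$ is tangent to the leaves of $\Pi$. So its image under $\Phi$ satisfies $dz=A'$, and it starts on $\Sigma$. Since $A'=O(|t|)$, Gronwall's lemma shows that $t$ vanishes along this image. It follows that $x$ is constant along it. In particular $\Phi$ also preserves $C_0=\{z=0\}\setminus\Sigma$, whose components are leaves of both tensors.

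Choose $P\in C_0$ close to the origin, with $\theta$ and $\eta$ at their base points. Let $T$ be the transversal through $P$ on which $\theta,\eta,\sigma$ are constant, parametrized by $z$. Consider a loop in $C_0$ based at $P$, along which $\theta$ turns $i$ times and, if $b=2$, $\eta$ turns $j$ times. Its holonomy on $T$ is $h_+^ih_-^j$ for $\Pi$, and $(h'_+)^i(h'_-)^j$ for $\Pi'$.

Near the origin of $C_0$, the functions $\theta\circ\Phi$ and $\eta\circ\Phi$ are uniformly close to $\theta\circ L$ and $\eta\circ L$. Hence $\Phi$ preserves the components of $C_0$ and the numbers $i,j$. Join $\Phi(P)$ to $P$ by a path in $C_0$. Let $\varphi$ be $\Phi|_T$ followed by the holonomy of $\Pi'$ along this path. This is a germ of diffeomorphism of $(\R^p,0)$ which preserves $\{t=0\}$, and
$$h'_\pm=\varphi\,h_\pm\,\varphi^{-1}.$$
It remains to prove that $\varphi\in\mathcal G$.

Put $F=z\circ\Phi$. Since $A'$ is flat along $C$, the map $F|_T-\varphi$ is flat along $\{t=0\}$. On the leaves of $\Pi$ we have $dF=\Phi^*A'$, and both $A$ and $\Phi^*A'$ are flat along $C$. So the derivatives of $F$ with respect to $\theta,\eta,\sigma$ are flat along $C\setminus\Sigma$. This means that the Taylor coefficients of $F$ in $t$ at $t=0$ depend only on $x$, on the component of $C\setminus\Sigma$ which contains $P$. Therefore $F-\varphi\circ z$ is flat along this component. Its closure contains $\Sigma$, so
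$$z\circ\Phi=\varphi\circ z+\text{flat}.$$

Write $\varphi=(\chi,\tau)$, define $\Phi_1$ as above, and put $\Psi=\Phi\circ\Phi_1^{-1}$. Up to flat terms, $\Psi$ preserves $\Pi_0$ and $z\circ\Psi=(x,\tau_1(x,t))$, where $\tau_1(\chi(x,t),t)=\tau(x,t)$. So for each small $x$ the Taylor series of $\Psi$ in $y$ is a formal automorphism of $(\R^{q+1},\Pi_0)$. Its linear part has determinant 1, by continuity in $x$. By Lemma \ref{lem:formal}, $\tau_1-t$ is flat along $\{t=0\}$. Hence so is $\tau-t$. $\Box$

\begin{cor}\label{cor:lin}
For a smooth nondegenerate singularity of Type 1 of order $q\ge2$, the following are equivalent:

a) $\Pi$ is smoothly linearizable;

b) a local homeomorphism sends the zero set and the leaves of $\Pi$ to those of its linear part;

c) near the singular point, the regular leaves have trivial holonomy.
\end{cor}

{\it Proof}. Clearly a) implies b). Triviality of holonomy is a topological property, and off $\Sigma$ the linear foliation is given by the submersion $z$. So b) implies c). Assume c). If $ab=0$, then a) holds by (R1). Otherwise put $\Pi$ in reduced form. The germs $h_\pm$ are holonomies of arbitrarily small loops in $C_0$, so they are trivial, and Proposition \ref{prop:same} gives a). $\Box$

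{\bf Example 1}. Suppose that $\Pi$ is {\it unimodular}, i.e. that $\omega$ is closed for some choice of volume form. Then $h_\pm$ preserve the volume form $\omega|_T$. For $p=1$ this forces $h_\pm=\id$, and we recover the theorem of \cite{Ze}.

For $p\ge2$ and $a=2$, let $\epsilon(t)$ be smooth, zero for $t\le0$ and positive for $t>0$. The form
$$\omega=(dx_1-\epsilon(t)\,d\theta)\wedge dx_2\wedge\dots\wedge dx_{p-1}\wedge dt$$
is closed, and $h_+$ is the map $x_1\mapsto x_1+2\pi\epsilon(t)$. So the dual tensor is unimodular and not linearizable, which answers Question 1 of \cite{Ze} in the negative for every $p\geq2$. (For $p=2$ this form belongs to the family of examples in \cite[Section 5]{DZ}.) All the leaves outside $C$ are closed here. Thus Moussu's criterion by closed leaves, recalled in \cite[Section 5]{DZ}, does not carry over to $p\geq2$.

In dimension 3 every Poisson structure is a Nambu tensor, and signature $(2,1)$ corresponds to $sl(2,\R)$. Hence:

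\begin{cor}\label{cor:sl2}
Germs of smooth Poisson structures on $(\R^3,0)$ with linear part $sl(2,\R)$ are classified by the germs $h$ of diffeomorphisms of $(\R,0)$ which are the identity for $t\le0$, modulo $h\sim\varphi h^{\pm1}\varphi^{-1}$ with $\varphi-\id$ flat at $0$.
\end{cor}

{\bf Example 2}. Weinstein's deformations are linear for $t\le0$. For $t>0$ they are $(\partial_\theta+k(t)\partial_t)\wedge\partial_v$ in the coordinates $(\theta,t,v)$, where $k$ is smooth and vanishes for $t\le0$. Up to a dilation, their holonomy is the time-$2\pi$ map of $k\partial_t$. By Corollary \ref{cor:sl2}, a Poisson germ is isomorphic to one of them if and only if $h$ is the time-one map of a smooth vector field vanishing for $t\leq0$. In \cite[Section 3.4]{MZ} it is asked whether every germ is of this kind. The following classical construction (cf. \cite{Ko}) shows that this is not so.

Let $\xi=e^{-1/t}\sin(\pi/t)\,\partial_t$ for $t>0$ and $\xi=0$ for $t\le0$, and let $h_0$ be its time-one map. In each interval $J_j=(\frac1{j+1},\frac1j)$ choose a compact interval $I_j$ disjoint from $h_0(I_j)$. Choose diffeomorphisms $g_j\ne\id$ supported in $I_j$, so close to the identity that their product $g$ is smooth. Put $h=g\circ h_0$, and suppose that near $0$ it is the time-one map of a field $\xi'$.

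Take $j$ large. Near each end of $J_j$ we have $h=h_0$, and the end is a hyperbolic fixed point. So $\xi'/\xi$ is $h_0$-invariant there and tends to 1, which gives $\xi'=\xi$ near both ends. Now transport $\xi'$ by $h$. Starting from the repelling end we get $\xi'=(g_j)_*\xi$ on $I_j$, and starting from the attracting end we get $\xi'=\xi$ on $I_j$. Thus $g_j$ preserves a non-vanishing field on $J_j$ and has fixed points. So $g_j=\id$, a contradiction.

\section{Nondegenerate singularities of Type 2}\label{s:two}

Put $N=p+1$. For $m\in\Z^N$ write $|m|=\sum m_i$, and let $\|m\|$ be the Euclidean norm. Let $\mathcal M$ be the set of $m$ with $|m|\ge1$ whose entries are all $\ge0$, except possibly one equal to $-1$. A vector $\lambda\in\mathbb C^N$ is {\it nonresonant} if $\la m,\lambda\ra\ne0$ for all $m\in\mathcal M$. {\it Bruno's condition} is
$$\sum_k2^{-k}\log^+(1/\Omega_k)<\infty,\qquad\Omega_k=\min\{|\la m,\lambda\ra|:\ m\in\mathcal M,\ |m|<2^{k+1}\}.$$

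\begin{define}\label{def:convex}
We say that $\lambda$ satisfies the {\bf convex condition} if there are non-empty compact convex sets $K_0\supset K_1\supset\dots$ in $\R^N$ whose support functions $s_k(m)=\max_{\xi\in K_k}\la m,\xi\ra$ satisfy
$$|\la m,\lambda\ra|\ge e^{s_{k+1}(m)-s_k(m)}\qquad\text{for all }k\geq0\text{ and }m\in\mathcal M\text{ with }2^k\le|m|<2^{k+1}.$$
\end{define}

This condition implies nonresonance. It follows from Bruno's: take concentric balls whose radii drop by $\sqrt N\,2^{-k}\log^+(1/\Omega_k)$ at step $k$.

\begin{thm}\label{thm:an}
Let $X$ be a linear vector field in $N$ variables, diagonalizable over $\mathbb C$, whose eigenvalues $\lambda$ satisfy the convex condition. Then every analytic vector field with linear part $X$ is analytically linearizable. So is every analytic (real or complex) Nambu tensor of order $q\ge3$ with linear part $\partial/\partial x_1\wedge\dots\wedge\partial/\partial x_{q-1}\wedge X$.
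\end{thm}

{\it Proof}. The second statement follows from the first. Indeed, apply (R3), linearize $\tilde X$, and replace $x_1$ by $\int_0^{x_1}dx_1/f$. For the first statement we may work over $\mathbb C$, because the formal linearization tangent to the identity is unique, and hence real in the real case. So let $X=\sum\lambda_jw_j\partial/\partial w_j$.

Write a vector field of order $\geq2$ as $f=\sum_{m\in\mathcal M}w^m\sum_jf_{m,j}\,w_j\partial/\partial w_j$. Then $\ad_X$ multiplies $f_m\in\mathbb C^N$ by $\la m,\lambda\ra$. Put
$$\|f\|_{k,r}=\sum_m|f_m|_\infty\,e^{s_k(m)-r|m|},$$
and define the norms of power series by the same formula.

On $\mathcal M$ we have $\sum|m_i|\le3|m|$. So the bracket of two terms with exponents $m,m'$ has exponent $m+m'$, and its coefficient is at most $3|m+m'|$ times the product of theirs. Since $s_k$ is subadditive and $(\delta d)^j/j!\le e^{\delta d}$, we obtain for $\delta>0$
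\begin{equation}\label{eq:lie}
\frac1{j!}\|\ad_Z^jf\|_{k,r+\delta}\le\Big(\frac{3\|Z\|_{k,r}}\delta\Big)^j\|f\|_{k,r}.
\end{equation}
The same estimate holds for the action of $Z$ on power series.

Let $X+f_0$ be the given field. Put $\epsilon_k=4^{-k}/6$ and $\delta_k=2^{-k}$. Choose $r_0$ so large that $\|f_0\|_{0,r_0}\le\epsilon_0$, and put $r_{k+1}=r_k+3\delta_k$.

Suppose that $f_k$ has only terms with $|m|\ge2^k$ and that $\|f_k\|_{k,r_k}\le\epsilon_k$. Let $g_k$ be the part of $f_k$ with $|m|<2^{k+1}$, and solve $[X,Z_k]=g_k$. The convex condition gives $\|Z_k\|_{k+1,r_k}\le\epsilon_k$. We have $e^{\ad_{Z_k}}(X+f_k)=X+f_{k+1}$, where
$$f_{k+1}=f_k-g_k+\sum_{j\ge1}\frac{\ad_{Z_k}^jf_k}{j!}-\sum_{j\ge1}\frac{\ad_{Z_k}^jg_k}{(j+1)!}$$
has only terms with $|m|\ge2^{k+1}$. Since $3\epsilon_k/\delta_k\le1/2$ and $s_{k+1}\le s_k$, inequality (\ref{eq:lie}) gives $\|f_{k+1}\|_{k+1,r_k+\delta_k}\le3\epsilon_k$. Increasing $r$ by a further $2\delta_k$ gains a factor $e^{-4}$. Hence $\|f_{k+1}\|_{k+1,r_{k+1}}\le3e^{-4}\epsilon_k\le\epsilon_{k+1}$, and the induction continues.

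The formal linearizing map has the components $\lim_ke^{Z_k}\cdots e^{Z_0}w_i$. On power series, $e^{Z_k}$ has norm at most $(1-3\epsilon_k/\delta_k)^{-1}$ from $\|\cdot\|_{k,r_k}$ to $\|\cdot\|_{k+1,r_{k+1}}$, and the product of these bounds is finite. Take $\xi\in\bigcap K_k$. Since $s_k(m)\ge\la m,\xi\ra$ and $r_k\le r_0+6$, the limit converges on the polydisc with radii $e^{\xi_i-r_0-6}$. $\Box$

\begin{prop}\label{prop:ex}
For every $N\ge3$ there is $\lambda\in\R^N$ which satisfies the convex condition but not Bruno's condition.
\end{prop}

{\it Proof}. The plan is to arrange the small divisors in groups, the $j$-th group having $j$ well separated directions. Bruno's series then adds up the losses within a group, while the convex condition pays for only one of them.

Number the pairs $(j,i)$, $1\le i\le j$, in lexicographic order by $r=1,2,\dots$, and let $j$ always refer to the $r$-th pair. We construct $\lambda$, a constant $\gamma>0$, and primitive vectors $m_r$ with positive entries, growing as fast as we wish, such that
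\begin{itemize}
\item[(1)] $\delta_r\le\la m_r,\lambda\ra\le2\delta_r$, where $\delta_r=\exp(-\|m_r\|/j^2)$;
\item[(2)] $|\la m,\lambda\ra|\ge\gamma\exp(-\|m\|^{1/2})$ for all $m\in\Z^N$ which are not multiples of some $m_r$;
\item[(3)] the unit vectors $e_r=m_r/\|m_r\|$ with the same $j$ are at mutual distances at least $c/j$, where $c=c(N)>0$.
\end{itemize}

\underline{Construction}. We work in a small ball around $(1,\dots,1,-1)$. Call $\lambda'$ Diophantine if $|\la m,\lambda'\ra|\ge c'\|m\|^{-N}$ for some $c'>0$ and all $m\neq0$. Almost every point is Diophantine. Suppose that a Diophantine $\lambda'$ satisfies (1) and (2) strictly, relative to $m_1,\dots,m_{r-1}$. For $r=1$ any Diophantine point will do, with $\gamma$ small.

For a large prime $P$, put
$$m_r=(P,\dots,P,\lfloor Pi/(2j)\rfloor,P'),$$
where the integer $P'$ is chosen so that $|\la m_r,\lambda'\ra|\le1$. This vector is primitive, and its entries lie between $1$ and $2NP$. For fixed $j$, the ratios of entry $N-1$ to the first entry differ by at least $1/(4j)$, which gives (3).

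Let $B$ be the ball of radius $P^{-1/2}$ around $\lambda'$, and put $\alpha=1/(4N+4)$. For $P$ large, $|\la m,\cdot\ra|\ge\frac12c'\|m\|^{-N}$ on $B$ whenever $0<\|m\|\le P^\alpha$. This implies (2) strictly for those $m$, except for a finite set independent of $P$. For this finite set, and for the earlier conditions (1), we use continuity.

Each hyperplane $\la m_r,\cdot\ra=\tau$ with $\delta_r<\tau<2\delta_r$ meets $B$ in a ball of radius at least $\frac12P^{-1/2}$. If $m\in\Z^N$ is not a multiple of $m_r$, its component orthogonal to $m_r$ has length at least $1/\|m_r\|$. So the strict form of (2) fails for $m$ on a proportion $O(P^{3/2}\exp(-\|m\|^{1/2}))$ of this ball. The sum of these proportions over $\|m\|>P^\alpha$ tends to 0 as $P\to\infty$.

By Fubini's theorem, $B$ contains a Diophantine point which satisfies (1) and (2) strictly, relative to $m_1,\dots,m_r$. The successive points converge if the primes grow fast enough, and their limit is $\lambda$.

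\underline{Bruno's condition fails}. Define $k_r$ by $2^{k_r}\le|m_r|<2^{k_r+1}$. By (1), the term of index $k_r$ in Bruno's series is at least a constant times $1/j^2$. Each value of $j$ occurs $j$ times, so the series diverges.

\underline{The convex condition holds}. Take $K_k=B_k+K'_k$, so that the support functions add. Here the $B_k$ are concentric balls whose radii drop by a large constant times $2^{-k/2}$ at step $k$. They take care of every $m\in\mathcal M$ which satisfies the inequality in (2). If the $m_r$ grow fast enough, this includes the multiples $lm_r$ with $|lm_r|\ge2^{k_{r+1}}$.

There remain the vectors $m=lm_r$ with $2^k\le|m|<2^{k+1}$ and $k_r\le k<k_{r+1}$. For these $l>2^{k-k_r-1}$. By (1), it is enough that the support function of $K'_k$ at $e_r$ should drop by $2^{k_r+1-k}/j^2$ at step $k$. For a given $r$ these drops add up to less than $4/j^2$.

Put $\rho_1=32/c^2+8$ and $\rho_{j+1}=\rho_j-4/j^2$, so that $\rho_j>32/c^2$ for all $j$. At the beginning of the $j$-th group let $K'_k$ be the ball of radius $\rho_j$ centered at 0. The cap $\{\la\xi,e_r\ra\ge\rho_j-4/j^2\}$ of this ball lies within distance $\sqrt{8\rho_j}/j$ of $\rho_je_r$. By (3), the $j$ caps of the group are disjoint. We can therefore produce the required drops one after another, by cutting with hyperplanes orthogonal to $e_r$ inside these caps. All the sets obtained contain the ball of radius $\rho_{j+1}$, to which we pass at the last step of the group. $\Box$

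\section{Determining linear Nambu structures}\label{s:det}

{\it Proof of Theorem \ref{thm:B}}. The tensors listed are determining by (R1), Proposition \ref{prop:same} and (R3). Nondegenerate tensors of Type 1 with a 2 in their signature are not, by Theorem \ref{thm:class}. By (R2), two cases remain.

\underline{Case 1}. The linear tensor is of Type 1 and is not isomorphic to a nondegenerate one, so that $r\le q$ in (R2). Replace $G$ by $G+\sum_{j>r}y_j^3$. This gives a co-Nambu form with the same linear part. Its zero set is the submanifold of codimension $q+1$ defined by
$$y_j=0\quad(j\le r\text{ or }j>r+s),\qquad x_i=-3y_{r+i}^2\quad(i\le s).$$
The zero set of the linear form has codimension $r+s$, so linearization is impossible if $r+s<q+1$.

If $r+s=q+1$, the zeros at which all the $y_{r+i}$ are non-zero are nondegenerate of Type 1, and they accumulate at the origin. But a linear tensor is its own linear part at each of its zeros. So linearization is impossible again.

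\underline{Case 2}. The linear tensor is $\partial_x\wedge X$, where $\partial_x=\partial/\partial x_1\wedge\dots\wedge\partial/\partial x_{q-1}$ and $X\neq0$ is a resonant linear field in $w\in\R^N$. (The zero tensor belongs to Case 1.) Let $\mathcal P_d$ and $\mathcal V_d$ be the spaces of homogeneous polynomials and vector fields of degree $d$ in $w$. By resonance, $\ad_X$ has a non-zero kernel on $\mathcal V_d$ for some $d\ge2$. We claim that
\begin{equation}\label{eq:coker}
[X,\mathcal V_d]+\mathcal P_{d-1}X\ne\mathcal V_d .
\end{equation}

Let $\kappa$ be the dimension of the kernel of $X$ on $\mathcal P_{d-1}$. Since $X(g)X=[X,gX]$, the image of $\mathcal P_{d-1}X$ in $\mathcal V_d/[X,\mathcal V_d]$ has dimension at most $\kappa$. This quotient has the same dimension as the kernel of $\ad_X$, which proves (\ref{eq:coker}) when $\kappa=0$. If $\kappa>0$, then $X$ is not a multiple of the Euler field $E$. The fields $gX+g'E$ with $X(g)=X(g')=0$ then form a subspace of dimension $2\kappa>\kappa$ of the kernel of $\ad_X$, and (\ref{eq:coker}) follows again.

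Take $Y\in\mathcal V_d$ outside the left-hand side of (\ref{eq:coker}). Suppose that the Nambu tensor $\partial_x\wedge(X+Y)$ is linearized by $\Phi$. We may assume that $D\Phi(0)=I$. Then $\Phi^*(i_Xdw)$ is a multiple of $i_{X+Y}dw$ by a function equal to 1 at the origin. Restricting to $\{x=0\}$ and putting $\psi=w\circ\Phi|_{x=0}$, we get
$$X+Y=f\,\psi^*X,\qquad f(0)=1,\quad D\psi(0)=I .$$
Write $f=1+g+\dots$ and $\psi=\id+Z+\dots$, with $g\in\mathcal P_{e-1}$, $Z\in\mathcal V_e$ and $e\geq2$. If $e<d$, then $gX+[Z,X]=0$, so $(\exp Z)^*X=(1-g+\dots)X$. Replacing $\psi$ by $\exp(-Z)\circ\psi$ and adjusting $f$, we increase $e$. We thus reach $e=d$, and then $Y=gX+[Z,X]$, contrary to the choice of $Y$. $\Box$

\end{document}
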